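\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\bar{\mathbb{R}}^{n+1}_+}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bt}{\mathbf{b}_\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A constrained mean curvature flow via the gauge function]
{A constrained mean curvature flow with capillary boundary via the gauge function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mei, Wang and Weng that their locally
constrained mean curvature flow takes every star-shaped capillary hypersurface in
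the half-space to a spherical cap, for every contact angle. The flow is written as
an equation for the gauge function of the enclosed domain. One differentiation of
this equation gives both the gradient estimate and the convergence. The same
equation shows, without curvature estimates, that convexity is preserved for
contact angles at most $\pi/2$, which recovers their Alexandrov--Fenchel
inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Huisken showed that mean curvature flow shrinks closed convex hypersurfaces to
round points \cite{Hui84}, and that a nonlocal, volume preserving version carries
them to spheres \cite{Hui87}. Guan and Li \cite{GL15} found a local way to fix the
volume: their flow $\partial_tx=(n-H\ip{x}{\nu})\nu$ takes every closed
star-shaped hypersurface to a sphere. Mei, Wang and Weng \cite{MWW} extended this
result to capillary hypersurfaces in the half-space
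$\Rp=\{x_{n+1}\ge0\}$. Our aim is a simpler proof of their theorem.

Throughout, $n\ge2$ and $e=-E_{n+1}$. A hypersurface $\Sigma\subset\Rp$ is smooth,
compact, connected and embedded, and meets $\partial\Rp$ exactly in
$\partial\Sigma$. We write $\widehat\Sigma$ for the closed region it encloses with
$\partial\Rp$, $\nu$ for its outward unit normal and $H$ for the sum of its
principal curvatures.

\begin{defn}
We call $\Sigma$ \emph{capillary}, with contact angle $\theta\in(0,\pi)$, if
$\ip{\nu}{e}=-\cos\theta$ along $\partial\Sigma$. It is \emph{star-shaped} if
$\ip{x}{\nu}>0$, that is, if it is a smooth radial graph over the closed
hemisphere $S=\mathbb S^n\cap\Rp$. It is \emph{convex} if $\widehat\Sigma$ is a
convex set.
\end{defn}

The flow of \cite{MWW} is
\begin{equation}\label{flow}
\begin{cases}
(\partial_tx)^\perp=\big(n+n\cos\theta\ip{\nu}{e}-H\ip{x}{\nu}\big)\nu
 &\text{on }\Sigma_t,\\
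\ip{\nu}{e}=-\cos\theta&\text{on }\partial\Sigma_t\subset\partial\Rp .
\end{cases}
\end{equation}
Only the normal velocity is prescribed, and we parametrize $\Sigma_t$ radially
over $S$. The spherical caps
\[
C_{\theta,r}=\{x\in\Rp:\ |x-r\cos\theta\,e|=r\},\qquad r>0,
\]
do not move. We put $\bt=|\widehat{C_{\theta,1}}|$. The main theorem reads as
follows.

\begin{thm}[{\cite[Theorem 1.2]{MWW}}]\label{main}
Let $\Sigma_0$ be a star-shaped capillary hypersurface with any contact angle
$\theta\in(0,\pi)$. Then \eqref{flow} has a star-shaped solution $\Sigma_t$ for
all $t\ge0$. As $t\to\infty$, it converges smoothly to the cap $C_{\theta,r_0}$
determined by $\bt r_0^{n+1}=|\widehat{\Sigma_0}|$.
\end{thm}

The proof in \cite{MWW} works on the moving hypersurface. It derives evolution
equations and conormal derivatives for $\ip{x}{\nu}$ and $\ip{\nu}{e}$, using the
Codazzi equations and the fact that the conormal is a principal direction. It
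combines them into equations for the capillary support function
$\bar u=\ip{x}{\nu}/(1+\cos\theta\ip{\nu}{e})$, and takes the height estimate from
a barrier argument. For the convergence it refers to the method of \cite{WWX} and
earlier papers. There a monotone integral, obtained from Minkowski formulas, shows
that subsequential limits are spherical, and a further argument locates the centre.

We work instead on the fixed half-space, with the $1$-homogeneous function $G$
whose unit level set is $\Sigma_t$. The flow becomes equation \eqref{G} below, and
the contact angle condition says that the field $\xi=\nu+\cos\theta\,e$ is tangent
to $\partial\Rp$. Differentiating the equation and the boundary condition once
along $\xi$, in Euclidean coordinates, gives the identity on which the proof rests
(Proposition \ref{key}). The weak maximum principle turns it into the gradient
estimate. The strong maximum principle turns it into convergence, with the centre
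and radius of the limit found together. No evolution equations on $\Sigma_t$,
barriers, Minkowski formulas or monotone integrals are needed. The only results
quoted for Theorem \ref{main} are the maximum principle and the standard parabolic
regularity theory, which \cite{MWW} also uses.

The flow was applied in \cite{MWW} to the capillary quermassintegrals of
Wang, Weng and Xia \cite{WWX}. These are $\V_{0,\theta}=|\widehat\Sigma|$,
$\V_{1,\theta}=\frac1{n+1}(|\Sigma|-\cos\theta\,|\widehat\Sigma\cap\partial\Rp|)$
and
\[
\V_{k+1,\theta}=\frac1{n+1}\Big(\int_\Sigma H_k\,dA
-\frac{\cos\theta\sin^k\theta}{n}\int_{\partial\Sigma}H^{\partial\Sigma}_{k-1}\,ds\Big),
\qquad 1\le k\le n,
\]
where $H_k$ and $H_k^{\partial\Sigma}$ are the normalized $k$-th mean curvatures
of $\Sigma\subset\R^{n+1}$ and $\partial\Sigma\subset\R^n$.

\begin{thm}[{\cite[Corollary 1.3 and Theorem 1.4]{MWW}}]\label{AF}
Let $\Sigma$ be a capillary hypersurface. Assume either that $\Sigma$ is
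star-shaped and $k=1$, or that $\Sigma$ is convex, $\theta\le\pi/2$ and
$1\le k<n$. Then
\begin{equation}\label{ineq}
\Big(\frac{\V_{k,\theta}(\widehat\Sigma)}{\bt}\Big)^{\frac1{n+1-k}}\ge
\Big(\frac{\V_{0,\theta}(\widehat\Sigma)}{\bt}\Big)^{\frac1{n+1}},
\end{equation}
and equality holds exactly for the horizontal translates of the caps
$C_{\theta,r}$.
\end{thm}

The gauge function shortens this proof as well. In \cite{MWW}, strict convexity
is preserved by estimating $H$ and the sum of the principal radii, and weakly
convex hypersurfaces are reached by approximation. We show directly that $G$
stays subadditive, which covers weakly convex data at once.

Several ingredients come from earlier work. Our test function $P$ equals
$1/\bar u$, so its choice is due to \cite{MWW}, and Proposition \ref{key} is
equivalent to \cite[Proposition 3.3]{MWW}. Our contribution is the formulation
\eqref{G}, the short derivation it allows, and the resulting proofs of convergence
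and convexity. Level set equations for curvature flows go back to \cite{CGG,ES}.
Absorbing the contact angle into the function $|p|+\cos\theta\ip{p}{e}$ is an idea
of De Philippis and Maggi \cite{DM}; see also Lu, Xia and Zhang \cite{LXZ}.
Applying the strong maximum principle to a limit of time translates is a familiar
device, used for a capillary problem in \cite{AW}. The convexity argument is a
form of the concavity maximum principle of Korevaar \cite{Kor} and Kennington
\cite{Ken}.

Among later developments, Ding, Gao and Li \cite{DGL} treat an anisotropic version
of \eqref{flow}, and Mei and Weng \cite{MW} a fully nonlinear one. Inequalities
between all pairs of quermassintegrals, for all contact angles, are obtained from
mixed volumes in \cite{MWWX}.

\medskip
\noindent\textit{Outline.} Section \ref{sec2} derives the equation for $G$ and
states the parabolic theory that we use. Theorem \ref{main} is proved in Sections
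\ref{sec31} and \ref{sec32}. Section \ref{sec33} is needed only for Theorem
\ref{AF}.

\section{Capillary hypersurfaces and their gauge functions}\label{sec2}

Let $\Sigma=\{\rho(z)z:z\in S\}$ be star-shaped. Its \emph{gauge function} is
\[
G(x)=\frac{|x|}{\rho(x/|x|)},\qquad G(0)=0 .
\]
It is $1$-homogeneous, it is smooth and positive on $\Rp\setminus\{0\}$, and
$\Sigma=\{G=1\}$. The operators $D$ and $\dv$ are Euclidean. Euler's identity
$\ip{x}{DG}=G$ shows that $DG\neq0$. Put $F(p)=|p|+\cos\theta\ip{p}{e}$ and
$\nu=DG/|DG|$, and define on $\Rp\setminus\{0\}$
\[
P=F(DG),\qquad \xi=DF(DG)=\nu+\cos\theta\,e,\qquad
A=D^2F(DG)=\frac{I-\nu\otimes\nu}{|DG|}.
\]
Both $P$ and $\xi$ are $0$-homogeneous, and
\begin{equation}\label{P}
P=D_\xi G,\qquad P\ge(1-|\cos\theta|)\,|DG| .
\end{equation}
The map $D\xi=D\nu=A\,D^2G$ takes values in $\nu^\perp$, and its restriction to
$\nu^\perp$ is the Weingarten map of the level set of $G$. If
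$\kappa_1,\dots,\kappa_n$ are the principal curvatures of that level set, then
\begin{equation}\label{kappa}
\dv\xi=A_{ij}D_{ij}G=\sum_i\kappa_i,\qquad \tr\big((D\xi)^2\big)=\sum_i\kappa_i^2 .
\end{equation}

Now let $G(\cdot,t)$ be the gauge function of $\Sigma_t$. On $\Sigma_t$ the normal
velocity is $-G_t/|DG|$, while $\ip{x}{\nu}=1/|DG|$ and $H=\dv\xi$. So the first
line of \eqref{flow} says that $G_t=\dv\xi-nP$ on $\{G=1\}$. These three terms are
homogeneous of degrees $1$, $-1$ and $0$. Hence \eqref{flow} is equivalent to
\begin{equation}\label{G}
\begin{cases}
G_t=G^2\dv\xi-nGP&\text{in }\Rp\setminus\{0\},\\
\ip{\xi}{e}=0&\text{on }\partial\Rp\setminus\{0\}.
\end{cases}
\end{equation}

We identify homogeneous functions with their restrictions to $S$. On such
functions, $A_{ij}D_{ij}$ acts as a second order operator on $S$ whose principal
part at $z$ is the restriction of $A$ to $z^\perp$. Since $\ip{z}{\nu}=G/|DG|$,
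\begin{equation}\label{ell}
\ip{A\zeta}{\zeta}=\frac{|\zeta|^2-\ip{\zeta}{\nu}^2}{|DG|}
\ge\frac{G^2}{|DG|^3}\,|\zeta|^2\qquad\text{for }\zeta\perp z .
\end{equation}
The derivative of $\ip{\xi}{e}$ with respect to $DG$ is $Ae$. The outward conormal
of $\partial S$ is $e$, and $\ip{Ae}{e}>0$ there by \eqref{ell}. Thus \eqref{G} is
a quasilinear parabolic problem on $S$ with an oblique boundary condition. We use
two standard facts about such problems. In both, $\nabla$ is the connection of $S$
and $(a^{ij})$ is positive definite.

\smallskip
\noindent\textbf{(R) Existence and regularity}
(\cite[Chapters V, VIII and XIII]{Lie}; see also \cite{Ura}). Consider
\[
\phi_t=a^{ij}(z,\phi,\nabla\phi)\nabla_{ij}\phi+b(z,\phi,\nabla\phi)\ \text{ in }S,
\qquad \beta(z,\phi,\nabla\phi)=0\ \text{ on }\partial S,
\]
where $a^{ij},b,\beta$ are smooth for $\phi>0$ and
$\ip{\partial\beta/\partial(\nabla\phi)}{e}>0$. For smooth positive initial data
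satisfying the boundary condition, there is a unique maximal positive solution on
an interval $[0,T^*)$. It is $C^{2,1}$ up to $t=0$ and smooth for $t>0$. If $\phi$,
$1/\phi$ and $|\nabla\phi|$ are bounded on $S\times[0,T^*)$, then $T^*=\infty$ and
every derivative of $\phi$ is bounded on $S\times[1,\infty)$.

\smallskip
\noindent\textbf{(M) Maximum principle and Hopf lemma}
(\cite[Chapter II]{Lie}). Suppose that
$w_t\le a^{ij}\nabla_{ij}w+\ip{b}{\nabla w}$ on $S\times[t_0,t_1]$ and that
$\ip{\gamma}{\nabla w}=0$ on $\partial S$, where $w$ and the coefficients are
smooth and $\ip{\gamma}{e}>0$. Then $\max_Sw(\cdot,t_1)\le\max_Sw(\cdot,t_0)$,
with equality only if $w$ is constant.

\section{A priori estimates}

In this section $G$ is the maximal solution of \eqref{G} given by (R), starting
from the gauge function of $\Sigma_0$.

\subsection{Evolution equations}\label{sec31}

\begin{prop}\label{key}
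For $t>0$,
\begin{equation}\label{evo}
P_t=G^2\dv(A\,DP)-nG\,D_\xi P-\sum_{i=1}^n(G\kappa_i-P)^2,
\end{equation}
and $\ip{Ae}{DP}=0$ on $\partial\Rp\setminus\{0\}$.
\end{prop}

\begin{proof}
The chain rule gives $P_t=D_\xi G_t$ and $DP=D^2G\,\xi$. As $D\xi=A\,D^2G$, it
follows that
\[
A\,DP=D_\xi\xi .
\]
On the boundary, $\ip{\xi}{e}=0$ and $\xi$ is a tangential direction, so
$0=D_\xi\ip{\xi}{e}=\ip{A\,DP}{e}$. Next, by \eqref{kappa},
\[
\dv(A\,DP)=D_i(\xi_jD_j\xi_i)=D_\xi\dv\xi+\sum_i\kappa_i^2 .
\]
Applying $D_\xi$ to \eqref{G} and using $D_\xi G=P$, we get
\begin{align*}
P_t&=G^2D_\xi\dv\xi+2GP\dv\xi-nP^2-nG\,D_\xi P\\
&=G^2\dv(A\,DP)-nG\,D_\xi P-\sum_i\big(G^2\kappa_i^2-2GP\kappa_i+P^2\big).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{vol}
The volume $|\widehat{\Sigma_t}|=\frac1{n+1}\int_SG^{-n-1}$ is constant.
\end{prop}

\begin{proof}
Since $P=D_\xi G$, equation \eqref{G} can be written as
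\[
\partial_tG^{-n-1}=-(n+1)\dv(G^{-n}\xi).
\]
The field $G^{-n}\xi$ is tangent to $\partial\Rp$. It is homogeneous of degree
$-n$, so it has the same flux through all hemispheres centred at the origin. Its
divergence therefore integrates to zero over $\Rp\cap\{1\le|x|\le2\}$ and, by
homogeneity, over $S$.
\end{proof}

\subsection{Gradient estimate and convergence}\label{sec32}

\begin{prop}\label{est}
The function $m(t)=\max_SP(\cdot,t)$ is nonincreasing. There are constants
$c,L>0$, depending only on $\Sigma_0$, such that
\[
c\le G\le|DG|\le L\qquad\text{on }S\times[0,T^*).
\]
\end{prop}

\begin{proof}
The function $P$ is $0$-homogeneous and continuous up to $t=0$. By Proposition
\ref{key} and \eqref{ell}, it satisfies the hypotheses of (M) for $t>0$, so $m$ is
nonincreasing. By \eqref{P}, $|DG|\le L:=m(0)/(1-|\cos\theta|)$. On $S$ we also
have $G=\ip{z}{DG}\le|DG|$.

Suppose that $\delta=\min_SG(\cdot,t)\le1$. Then $G\le(1+L)\delta$ on the part of
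$S$ within distance $\delta$ of a minimum point, and this set has area at least
$c_n\delta^n$. By Proposition \ref{vol},
\[
(n+1)|\widehat{\Sigma_0}|=\int_SG^{-n-1}\ge c_n(1+L)^{-n-1}\delta^{-1},
\]
which bounds $\delta$ from below.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{est} and (R), $T^*=\infty$ and all derivatives of $G$ are
bounded on $S\times[1,\infty)$. Moreover, $m(t)$ decreases to a limit $m_\infty$,
which is positive by \eqref{P}.

Let $t_j\to\infty$. A subsequence of the translates $G(\cdot,t_j+s)$ converges
smoothly on $S\times[0,1]$ to a positive solution of \eqref{G}. We keep the
notation $G,P,\xi$ for this limit. It satisfies $\max_SP(\cdot,s)=m_\infty$ for
every $s$, so $P\equiv m_\infty$ by (M). Then \eqref{evo} shows that all principal
curvatures of $\Sigma_\infty=\{G(\cdot,0)=1\}$ equal $m_\infty$. In other words,
$\Sigma_\infty$ is a piece of a sphere, and $\xi-m_\infty x$ is a constant vector
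$q$ along it. On $\Sigma_\infty$,
\[
\ip{q}{DG}=P-m_\infty G=0 .
\]
The normals of a piece of a sphere span $\R^{n+1}$, so $q=0$. Hence
$|m_\infty x-\cos\theta\,e|=|\nu|=1$ on $\Sigma_\infty$. Since $\Sigma_\infty$ and
$C_{\theta,1/m_\infty}$ are both radial graphs over $S$, they coincide.

This limit does not depend on the sequence $t_j$, so $\Sigma_t$ converges to it
smoothly as $t\to\infty$. Proposition \ref{vol} gives $1/m_\infty=r_0$.
\end{proof}

\subsection{Preservation of convexity}\label{sec33}

Write $D'$ for the gradient in $x_1,\dots,x_n$. The boundary condition in
\eqref{G} is then
\begin{equation}\label{bc}
D_{n+1}G=\cot\theta\,|D'G|\qquad\text{on }\partial\Rp\setminus\{0\}.
\end{equation}
Recall that $\Sigma_t$ is convex if and only if $G(\cdot,t)$ is convex, or
equivalently subadditive.

\begin{prop}\label{convex}
If $\theta\le\pi/2$ and $\Sigma_0$ is convex and star-shaped, then $\Sigma_t$ is
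convex for every $t$.
\end{prop}

\begin{proof}
We work on a finite interval $[0,T]$, on which $|G_t|\le CG$.

\emph{Step 1.} We claim that
\begin{equation}\label{slope}
D_{n+1}G\ge\cot\theta\,|D'G|\qquad\text{in all of }\Rp\setminus\{0\}.
\end{equation}
Fix a horizontal unit vector $\omega$, and put $v=E_{n+1}-\cot\theta\,\omega$ and
$w=D_vG$. On the boundary, $w\ge0$ by \eqref{bc}, because $\cot\theta\ge0$. At
$t=0$, convexity makes $w$ nondecreasing along the lines of direction $v$ that
start on the boundary. So $w(\cdot,0)\ge0$, where we use continuity on the line
through the origin. Equation \eqref{G} does not contain $x$ explicitly.
Differentiating it along $v$ therefore gives a linear equation
\[
w_t=G^2A_{ij}D_{ij}w+\ip{b}{Dw}+(2G\dv\xi-nP)\,w
\]
for the $0$-homogeneous function $w$, with coefficients bounded on $S\times[0,T]$.
The weak maximum principle yields $w\ge0$. Since $\omega$ is arbitrary,
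\eqref{slope} follows.

\emph{Step 2.} Let
\[
\lambda(t)=\max\Big\{\frac{G(x+y,t)}{G(x,t)+G(y,t)}:\ x,y\in\Rp,\ (x,y)\ne(0,0)\Big\}.
\]
This function is Lipschitz, $\lambda\ge1$ and $\lambda(0)=1$. We must show that
$\lambda\equiv1$. Fix $t>0$ with $\lambda=\lambda(t)>1$, and choose a maximizing
pair with $G(x)+G(y)=1$. Then $x$, $y$ and $z=x+y$ are nonzero, $G(z)=\lambda$,
and
\[
\Phi(\tilde x,\tilde y)=G(\tilde x+\tilde y)-\lambda G(\tilde x)-\lambda G(\tilde y)
\]
attains its maximum at $(x,y)$.

If $x$ is an interior point, then $DG(z)=\lambda DG(x)$. If $x$ is a boundary
point, then $D'G(z)=\lambda D'G(x)$, and \eqref{bc} and \eqref{slope} give
\[
D_{n+1}G(z)\le\lambda D_{n+1}G(x)=\cot\theta\,|D'G(z)|\le D_{n+1}G(z).
\]
The same applies to $y$, so in every case $DG(z)=\lambda DG(x)=\lambda DG(y)$.
Consequently
\[
P(x)=P(y)=P(z)/\lambda,\qquad A(x)=A(y)=\lambda A(z).
\]
For $\eta\in\Rp$, the function $s\mapsto\Phi\big(x+sG(x)\eta,\,y+sG(y)\eta\big)$
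on $s\ge0$ has a maximum and a vanishing derivative at $s=0$. Hence
\[
D^2G(z)(\eta,\eta)\le\lambda\big(G(x)^2D^2G(x)+G(y)^2D^2G(y)\big)(\eta,\eta).
\]
Both sides are even in $\eta$, so this holds for all $\eta\in\R^{n+1}$.
Contracting with $A(z)\ge0$ gives
\[
\dv\xi(z)\le G(x)^2\dv\xi(x)+G(y)^2\dv\xi(y).
\]
We also have $G(z)P(z)=\lambda^2\big(G(x)P(x)+G(y)P(y)\big)$. So \eqref{G} yields
$G_t(z)\le\lambda^2\big(G_t(x)+G_t(y)\big)$. If $\lambda$ is differentiable at
$t$, then
\[
\lambda'=G_t(z)-\lambda\big(G_t(x)+G_t(y)\big)\le C\lambda(\lambda-1).
\]
Also $\lambda'=0$ almost everywhere on $\{\lambda=1\}$. Gronwall's inequality now
gives $\lambda\equiv1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{AF}}]
As in \cite{MWW}, we use three formulas from \cite[Section 2]{WWX}. For capillary
hypersurfaces moving with normal speed $f$, and for $1\le k<n$,
\begin{gather*}
\frac{d}{dt}\V_{k,\theta}=\frac{n+1-k}{n+1}\int_{\Sigma_t}fH_k\,dA,\qquad
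\V_{k,\theta}(\widehat{C_{\theta,r}})=\bt r^{n+1-k},\\
\int_{\Sigma_t}H_k\big(1+\cos\theta\ip{\nu}{e}\big)\,dA
=\int_{\Sigma_t}H_{k+1}\ip{x}{\nu}\,dA .
\end{gather*}
If $\Sigma$ is convex, translate it horizontally so that the origin lies in the
relative interior of the flat face of $\widehat\Sigma$. A supporting hyperplane
through the origin must then be $\partial\Rp$, which is not tangent to $\Sigma$.
So $\Sigma$ is star-shaped in both cases. Along the flow starting from $\Sigma$,
\begin{equation}\label{mono}
\frac{d}{dt}\V_{k,\theta}
=-\frac{n(n+1-k)}{n+1}\int_{\Sigma_t}(H_1H_k-H_{k+1})\ip{x}{\nu}\,dA\le0 .
\end{equation}
Indeed, the Newton--Maclaurin inequality $H_1H_k\ge H_{k+1}$ always holds for
$k=1$, and for $k>1$ it holds by Proposition \ref{convex}. Theorem \ref{main} now
gives $\V_{k,\theta}(\widehat\Sigma)\ge\bt r_0^{n+1-k}$, which is \eqref{ineq}.

For the equality case we argue as in \cite{GL09}. If equality holds, the integrand
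in \eqref{mono} vanishes for $t>0$, and by continuity for $t=0$. Thus $\Sigma$ is
umbilic on the open set $U$ where all its principal curvatures are positive. For
large $R$, a point of $\Sigma$ farthest from $Re$ is an interior point and lies in
$U$, so $U\neq\emptyset$. Each component of $U$ has constant principal curvatures
and is therefore closed. Hence $U=\Sigma$, and $\Sigma$ is a spherical cap with
contact angle $\theta$. Conversely, every such cap is a horizontal translate of
some $C_{\theta,r}$ and gives equality.
\end{proof}

\end{document}
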